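\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BIM}{\mathsf{BIM}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\DetB}{\mathbf{Det}_{\omega^\omega}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\LPO}{\mathbf{LPO}}
\newcommand{\LLPO}{\mathbf{LLPO}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\AD}{\mathbf{AD}}
\newcommand{\BCP}{\mathbf{BCP}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\FAN}{\mathbf{FAN}_{\mathcal C}}
\newcommand{\sPD}{\sigma\text{-}\mathbf{PD}}
\newcommand{\ZPD}{\mathsf{Z}_2+\mathbf{PD}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\Bin}{\mathit{Bin}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\len}{\mathit{length}}
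\newcommand{\zeros}[1]{\overline{\underline 0}#1}
\begin{document}
\title{Intuitionistic determinacy, Kripke's Schema, and Woodin cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working in the weak theory $\BIM$ and in the intuitionistic set theory $\IZF$, we study $\Det$, the statement that every subset of Cantor space is determinate in Veldman's sense. We prove that $\Det$ and \textit{Kripke's Schema} together imply the principle of the excluded middle. Brouwer's Continuity Principle and his theory of the creating subject therefore refute $\Det$. They do so by an explicit arithmetical game, although analytic sets remain determinate. We then show that, over $\IZF$ with dependent choice, $\Det$ takes on three different consistency strengths. With Markov's Principle and $\LLPO$ it is no stronger than $\ZF$. With $\LPO$ it is equivalent to the determinacy of all subsets of Baire space, and exactly as strong as the determinacy of the \textit{$\sigma$-projective} sets. With Kripke's Schema it is the classical Axiom of Determinacy. In intuitionistic set theory, the determinacy of all games on the natural numbers thus needs large cardinals, but strictly less than it does in $\ZF$.
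\end{abstract}

\maketitle

\section{Introduction}

\subsection{Determinacy without the excluded middle}
According to the Axiom of Determinacy $\AD$ of Mycielski and Steinhaus \cite{ms}, one of the two players has a winning strategy in every infinite game on the natural numbers. Read constructively, this disjunction decides every proposition. W.~Veldman \cite{veldman2009,veldman} proposed another reading.

Let us call a set $\mathcal X$ of plays \textit{unavoidable} if, for every strategy of player $II$, one can find a play in $\mathcal X$ that follows this strategy. The set $\mathcal X$ is \textit{determinate} if its being unavoidable implies that player $I$ has a strategy forcing the play into $\mathcal X$. Let $\Det$ say that every subset of Cantor space $\Can$ is determinate, and let $\DetB$ say the same of Baire space $\omega^\omega$. In classical logic, both are $\AD$.

Veldman proved that the determinacy of the open subsets of $\Can$ is equivalent to the Fan Theorem. His Intuitionistic Determinacy Theorem shows that all of $\Det$ follows if one adds the Second Axiom of Continuous Choice. This axiom says that every statement $\forall\alpha\exists\beta[R(\alpha,\beta)]$ is witnessed by a continuous function.

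\subsection{Two questions}
The Second Axiom of Continuous Choice is a disputed one. Myhill \cite{myhill} saw that it contradicts Kripke's Schema $\KS$, the usual formal expression of Brouwer's arguments involving the creating subject. Brouwer's Continuity Principle $\BCP$ and bar induction, on the other hand, are consistent with $\KS$, as was shown by Krol' \cite{krol}. So one may ask: \textit{does determinacy belong to Brouwer's own intuitionism?}

The second question concerns strength. By a theorem of Woodin, $\ZF+\AD$ is equiconsistent with the existence of infinitely many Woodin cardinals, see \cite{kw}. Veldman's theorem uses no large cardinals at all. \textit{How much classical logic does it take to make determinacy strong, and how strong does it become?}

\subsection{Our aim}
We answer both questions. The answer to the first is negative, and the failure sets in just beyond the analytic sets.

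\begin{theorem}\label{T:A}\hfill
\begin{enumerate}[\upshape(i)]
\item $\BIM+\Det+\KS$ proves every instance of the excluded middle.
\item There is an explicit arithmetical set, the difference of two positively Borel subsets of $\Can$, of which $\BIM+\BCP+\KS$ proves that it is unavoidable and that player $I$ has no winning strategy for it. The weak form of Kripke's Schema suffices here.
\item $\BIM+\BCP+\FAN+\DC_\omega$ proves that every analytic subset of $\Can$ is determinate.
\end{enumerate}
\end{theorem}

Here $\FAN$ is the Fan Theorem for arbitrary bars in $\Can$, and $\DC_\omega$ is dependent choice for numbers. For the second question, write $\sPD$ for the determinacy, in Veldman's sense, of the $\sigma$-projective sets, and $\ZPD$ for classical second-order arithmetic with projective determinacy.

\begin{theorem}\label{T:B}
Let $\mathsf T$ be the theory $\IZF+\DC+\Det$.
\begin{enumerate}[\upshape(i)]
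\item $\mathsf T+\MP+\LLPO$ is equiconsistent with $\ZF$.
\item $\mathsf T+\LPO$ has the same theorems as $\IZF+\DC+\DetB$, and it is equiconsistent with $\IZF+\DC+\sPD$. It proves that $\ZPD$ is consistent. Its own consistency is provable in $\ZFC$ from the existence of infinitely many Woodin cardinals.
\item $\mathsf T+\KS$ has the same theorems as $\ZF+\DC+\AD$.
\end{enumerate}
\end{theorem}

The three strengths are strictly increasing. Item (ii) has no classical analogue: in $\IZF+\DC$, the determinacy of \textit{all} subsets of Baire space costs no more than that of the $\sigma$-projective ones. We also show that $\mathsf T+\MP$ proves Brouwer's uniform continuity theorem on $\Can$ as soon as $\LPO$ is denied. A counterexample to Brouwer's theorem would therefore, in this theory, establish the consistency of projective determinacy.

\subsection{Earlier work}
Veldman observed that the determinacy of decidable games in $2\times\omega$ is equivalent to $\LLPO$ \cite[Theorem 9.4]{veldman}. Our Lemma \ref{L:cd} extends to all formulas a logical law he studies for open sets in \cite[Section 8]{veldman}. In \cite{gsv}, Kripke's Schema is admitted only for propositions that do not depend on unfinished choice sequences. Theorem \ref{T:A} shows that some such restriction is unavoidable if one wants to keep determinacy.

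Friedman and \v S\v cedrov \cite{fs} gave versions of the usual large cardinal axioms that keep their strength over $\IZF$. Nemoto and Sato \cite{ns} found that, for fan, choice and continuity principles at the finitistic level, $\LLPO$ is largely harmless while $\LPO$ restores the classical strength. The case distinctions in Theorem \ref{T:brouwer} and Lemma \ref{L:dich} adapt devices of Ishihara \cite{ishihara} and Escard\'o \cite{escardo}.

One of our two models is the topos of light condensed sets of Clausen and Scholze. That $\DC$, $\MP$ and $\LLPO$ hold there is known, see \cite{ccgm}. The other is built from the $\sigma$-projective sets, for which see \cite{ams}. Helfer, Lutz and Shinko \cite{hls} study a topos over standard Borel spaces and consider Borel determinacy in it. Our contribution on this side is the observation that determinacy for the sets in the site yields determinacy for all subsets in the topos.

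\subsection{The contents of the paper}
Section 2 describes the formal systems and the games. In Section 3 we derive Brouwer's uniform continuity theorem from $\Det$. Section 4 treats Kripke's Schema and Section 5 the analytic sets; together they prove Theorem \ref{T:A}. In Section 6 we add $\LPO$. Section 7 contains the sheaf models. In Section 8 we prove Theorem \ref{T:B} and list what we have left open. Section 9 collects the notation.

\section{The formal systems}

\subsection{The basic theories}
$\BIM$ is the two-sorted intuitionistic theory of numbers and functions of \cite[Section 2]{veldman}. It has extensionality and full induction, and its functions are closed under composition, pairing, primitive recursion and unbounded search. In $\BIM$, a \textit{set} is given by a formula with parameters, and a statement about all sets is a scheme.

$\IZF$ is Zermelo--Fraenkel set theory with intuitionistic logic, formulated with Collection and $\in$-induction. Adding the excluded middle gives $\ZF$. Whatever we prove in $\BIM$ for arbitrary formulas holds in $\IZF$ for arbitrary subsets, with the same proof.

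\subsection{Possible further assumptions}

\subsubsection{The omniscience principles and Markov's Principle}
\begin{align*}
\LPO:&\quad\forall\alpha[\exists n[\alpha(n)\neq0]\vee\forall n[\alpha(n)=0]],\\
\LLPO:&\quad\forall\alpha\exists i<2\,\forall p[2p+i\neq\mu n[\alpha(n)\neq0]],\\
\MP:&\quad\forall\alpha[\neg\neg\exists n[\alpha(n)\neq0]\rightarrow\exists n[\alpha(n)\neq0]].
\end{align*}

\subsubsection{Brouwer's Continuity Principle, $\BCP$}
\[\forall\alpha\exists n[R(\alpha,n)]\rightarrow\forall\alpha\exists m\exists n\forall\beta[\overline\alpha m\sqsubset\beta\rightarrow R(\beta,n)].\]
$\BCP$ refutes $\LLPO$, and hence $\LPO$, see \cite[Section 2]{veldman}.

\subsubsection{The Fan Theorem for arbitrary bars, $\FAN$}
\[\forall\beta\in\Can\exists n[\overline\beta n\in B]\rightarrow\exists m\forall\beta\in\Can\exists n\le m[\overline\beta n\in B].\]
$\FT$ is the case in which $B$ has a characteristic function.

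\subsubsection{Dependent Choice, $\DC$}
If $a\in A$ and $\forall x\in A\exists y\in A[R(x,y)]$, there is a sequence in $A$ that starts with $a$ and whose consecutive terms are related by $R$. The case $A\subseteq\omega$, a scheme in the language of $\BIM$, is called $\DC_\omega$.

\subsubsection{Kripke's Schema and its weak form}
For every formula $A$, parameters allowed:
\begin{align*}
\KS:&\quad\exists\kappa[\exists n[\kappa(n)\neq0]\leftrightarrow A],\\
\KS^-:&\quad\exists\kappa[(\exists n[\kappa(n)\neq0]\rightarrow A)\wedge(\forall n[\kappa(n)=0]\rightarrow\neg A)].
\end{align*}

\subsection{Games}
Let $\mathcal F$ be $\Can$ or $\omega^\omega$. In a play $\gamma\in\mathcal F$, the moves of player $I$ are $\gamma_I(t):=\gamma(2t)$ and those of player $II$ are $\gamma_{II}(t):=\gamma(2t+1)$. Strategies are elements of $\mathcal F$, applied to codes of positions. We write $\gamma\in_I\sigma$ and $\gamma\in_{II}\tau$ if the respective player follows $\sigma$ or $\tau$ in $\gamma$. For $\mathcal X\subseteq\mathcal F$ we define:
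\begin{itemize}
\item $\mathcal X$ is \textit{unavoidable} if $\forall\tau\in\mathcal F\exists\gamma\in\mathcal X[\gamma\in_{II}\tau]$;
\item $\sigma\in\mathcal F$ \textit{wins} $\mathcal X$ if $\forall\gamma\in\mathcal F[\gamma\in_I\sigma\rightarrow\gamma\in\mathcal X]$;
\item $\mathcal X$ is \textit{determinate} if: $\mathcal X$ is unavoidable $\rightarrow$ some $\sigma\in\mathcal F$ wins $\mathcal X$.
\end{itemize}

Let $\xi\triangleleft\tau$ be the play in which $I$ makes the moves $\xi$ and $II$ follows $\tau$. Let $\sigma\triangleright\eta$ be the play in which $I$ follows $\sigma$ and $II$ makes the moves $\eta$. We call $\rho_\tau:=(\underline0\triangleleft\tau)_{II}$ the \textit{reply to silence}. We will often use:
\begin{equation}\label{E:silence}
\text{if }\forall j\le t[\xi(j)=0],\text{ then }\forall j\le t[(\xi\triangleleft\tau)_{II}(j)=\rho_\tau(j)].
\end{equation}

We need two results from \cite[Theorem 9.9 and Corollary 9.11]{veldman}. Only the Cantor space case of the second is stated here.

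\begin{theorem}[Veldman]\label{T:veldman}
$\BIM$ proves:
\begin{enumerate}[\upshape(i)]
\item $\FT$ holds if and only if every open subset of $\Can$ is determinate.
\item Assume $\FT$. Let $\mathcal X\subseteq\Can$, and let $\varphi:\Can\rightarrow\mathcal X$ be continuous with $\forall\tau\in\Can[\varphi|\tau\in_{II}\tau]$. Then $\exists\sigma\forall\eta\in\Can[\sigma\triangleright\eta\in\mathcal X]$.
\end{enumerate}
\end{theorem}

If $\mathcal X\subseteq\Can$ and $\forall\eta\in\Can[\sigma\triangleright\eta\in\mathcal X]$, then $\sigma$ only takes the values $0,1$ along these plays. So $\min(\sigma,\underline1)$ belongs to $\Can$ and wins $\mathcal X$.

\section{Determinacy and Brouwer's theorem}

\begin{lemma}\label{L:cd}
$\BIM+\Det$ proves the scheme
\[\forall\beta\in\Can[P(\beta)\vee Q]\rightarrow(\forall\beta\in\Can[P(\beta)]\vee Q).\]
\end{lemma}
\begin{proof}
Assume the antecedent and define
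\[\mathcal X:=\{\gamma\in\Can\mid(\gamma(0)=0\wedge P(\gamma_{II}))\vee(\gamma(0)=1\wedge Q)\}.\]
Let $\tau$ be given. If $P(\rho_\tau)$, then $\underline0\triangleleft\tau\in\mathcal X$. If $Q$, then $\underline1\triangleleft\tau\in\mathcal X$. So $\mathcal X$ is unavoidable. Find $\sigma$ winning $\mathcal X$. If its first move is $0$, then $\forall\beta\in\Can[P(\beta)]$. If it is $1$, then $Q$.
\end{proof}

\begin{lemma}\label{L:fan}
$\BIM+\Det\vdash\FAN$.
\end{lemma}
\begin{proof}
Let $B$ be a bar in $\Can$. Define
\[\mathcal X:=\{\gamma\in\Can\mid\exists t[t=\mu j[\gamma_I(j)=1]\wedge\overline{\gamma_{II}}t\in B]\}.\]
Given $\tau$, find $t$ with $\overline{\rho_\tau}t\in B$. By \eqref{E:silence}, $(\zeros t\ast\underline1)\triangleleft\tau\in\mathcal X$. So we may find $\sigma$ winning $\mathcal X$. Let $D$ consist of all $u\in\Bin$ such that $\sigma$, against the moves $u$, plays its first $1$ at move number $\len(u)$. Then $D$ has a characteristic function, $D\subseteq B$, and $D$ is a bar. Apply $\FT$, which holds by Theorem \ref{T:veldman}(i).
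\end{proof}

\begin{theorem}\label{T:brouwer}
$\IZF+\DC+\MP+\Det$ proves that the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\neg\LPO$.
\item Every function from $\Can$ to a metric space is uniformly continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i). Under $\LPO$, the set $\{\underline0\}$ has a characteristic function on $\Can$, and this function is discontinuous.

(i) $\Rightarrow$ (ii). Let $f$, $\varepsilon>0$ and $\alpha\in\Can$ be given. Every real number is $<2\varepsilon$ or $>\varepsilon$. Using Lemma \ref{L:cd} and countable choice, find $\lambda\in\Can$ and $\beta_0,\beta_1,\ldots$ in $\Can$ such that, for each $n$, $\overline\alpha n\sqsubset\beta_n$ and:
\begin{itemize}
\item if $\lambda(n)=1$, then $d(f(\beta),f(\alpha))<2\varepsilon$ for all $\beta\in\Can$ extending $\overline\alpha n$;
\item if $\lambda(n)=0$, then $d(f(\beta_n),f(\alpha))>\varepsilon$.
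\end{itemize}

Suppose $\lambda=\underline0$, and let $\delta$ be given. Define $\zeta(k):=\beta_n(k)$ if $n\le k$ and $n=\mu j[\delta(j)\neq0]$, and $\zeta(k):=\alpha(k)$ if there is no such $n$. Then $\zeta=\alpha$ if $\delta=\underline0$, and $\zeta=\beta_n$ if $n=\mu j[\delta(j)\neq0]$. \textit{Either} $d(f(\zeta),f(\alpha))<\varepsilon$, and then $\delta=\underline0$. \textit{Or} $d(f(\zeta),f(\alpha))>0$, and then $\exists j[\delta(j)\neq0]$, by $\MP$. This proves $\LPO$, contradicting (i).

By $\MP$, there is $n$ with $\lambda(n)=1$. So the $u\in\Bin$ such that any two extensions of $u$ have images less than $4\varepsilon$ apart form a bar. Apply Lemma \ref{L:fan}.
\end{proof}

\section{Determinacy and Kripke's Schema}

\subsection{The waiting game}
For $\eta,\gamma$ in $\Can$, define
\begin{align*}
\Inf(\eta)&:=\forall k\exists t>k[\eta(t)=1],\\
S_n(\gamma)&:=\exists t\Bigl[t+1=\mu j[\gamma_I(j)=1]\wedge\gamma_{II}(t)=1\wedge\sum_{j<t}\gamma_{II}(j)=n\Bigr].
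\end{align*}
So $S_n(\gamma)$ says that $I$ breaks his silence immediately after $II$ has played her $(n+1)$-st $1$. Define
\begin{align*}
\mathcal W&:=\{\gamma\in\Can\mid\forall n[S_n(\gamma)\vee\neg S_n(\gamma)]\wedge(\Inf(\gamma_{II})\rightarrow\exists n[S_n(\gamma)])\},\\
\mathcal W^-&:=\{\gamma\in\Can\mid\forall n[S_n(\gamma)\vee\neg S_n(\gamma)]\wedge\neg(\Inf(\gamma_{II})\wedge\forall n[\neg S_n(\gamma)])\}.
\end{align*}
Note that $\mathcal W\subseteq\mathcal W^-$. The condition $S_n$ is open and its negation is closed. So $\mathcal W^-$ is the difference of two \textit{positively Borel} sets, that is, sets built from open and closed sets by countable unions and intersections.

Classically the game is trivial: player $I$ answers the first $1$ he sees. Constructively this does not work, as he cannot then decide $S_0$. Kripke's Schema lets him decide every $S_n$ once he knows his opponent's strategy.

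\begin{lemma}\label{L:unav}\hfill
\begin{enumerate}[\upshape(i)]
\item $\BIM+\KS$ proves that $\mathcal W$ is unavoidable.
\item $\BIM+\KS^-$ proves that $\mathcal W^-$ is unavoidable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau\in\Can$ be given and put $\rho:=\rho_\tau$. Find $\kappa$ for the proposition $\Inf(\rho)$, by $\KS$ or $\KS^-$, respectively. In both cases, $\exists m[\kappa(m)\neq0]\rightarrow\Inf(\rho)$. Define $\xi\in\Can$ by $\xi(0):=0$ and
\[\xi(t+1)=1\leftrightarrow\Bigl(\rho(t)=1\wedge\sum_{j<t}\rho(j)=\mu m[\kappa(m)\neq0]\Bigr).\]
The right-hand side is decidable and holds for at most one $t$. Put $\gamma:=\xi\triangleleft\tau$. We make two observations.

(a) \textit{For all $n$, $S_n(\gamma)\leftrightarrow n=\mu m[\kappa(m)\neq0]$.} If $t$ witnesses $S_n(\gamma)$, then $\xi(t+1)=1$, and \eqref{E:silence} gives $n=\sum_{j<t}\rho(j)=\mu m[\kappa(m)\neq0]$. Conversely, let $n=\mu m[\kappa(m)\neq0]$. Then $\Inf(\rho)$, so we find $t$ with $\rho(t)=1$ and $\sum_{j<t}\rho(j)=n$. By \eqref{E:silence}, $t$ witnesses $S_n(\gamma)$.

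(b) \textit{$\Inf(\gamma_{II})\rightarrow\Inf(\rho)$.} Assume $\Inf(\gamma_{II})$ and let $k$ be given. Find $t>k$ with $\gamma_{II}(t)=1$. \textit{Either} $\forall j\le t[\xi(j)=0]$, and then $\rho(t)=1$. \textit{Or} $\xi$ takes the value $1$; then $\kappa$ takes a nonzero value and $\Inf(\rho)$. In both cases, $\exists t>k[\rho(t)=1]$.

By (a), every $S_n(\gamma)$ is decidable.

(i) If $\Inf(\gamma_{II})$, then $\exists m[\kappa(m)\neq0]$, by (b) and $\KS$. By (a), $\exists n[S_n(\gamma)]$. Conclude: $\gamma\in\mathcal W$.

(ii) If $\forall n[\neg S_n(\gamma)]$, then $\kappa=\underline0$, by (a). So $\neg\Inf(\rho)$ and, by (b), $\neg\Inf(\gamma_{II})$. Conclude: $\gamma\in\mathcal W^-$.
\end{proof}

\subsection{What a winning strategy would decide}
Let $\sigma\in\Can$ be given. For $u\in\Bin$ and $k\in\omega$, let $D(u,k)$ say that $\sigma$, against the moves $u\ast\zeros k\ast\langle1\rangle$, plays its first $1$ immediately after the last of these moves. This relation has a characteristic function. If $u$ contains exactly $n$ ones, then, for all $\delta\in\Can$,
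\begin{equation}\label{E:D}
S_n(\sigma\triangleright(u\ast\delta))\leftrightarrow\exists k[k=\mu j[\delta(j)=1]\wedge D(u,k)].
\end{equation}

\begin{lemma}\label{L:dich}
$\BIM$ proves: if $\sigma$ wins $\mathcal W^-$, then
\[\forall u\in\Bin[\exists k[\neg D(u,k)]\vee\LPO].\]
\end{lemma}
\begin{proof}
Let $u$ be given, containing $n$ ones. As $\sigma$ wins $\mathcal W^-$, the two sides of \eqref{E:D} are decidable for every $\delta$ in $\Can$. If $\neg D(u,0)$, we are done. Assume $D(u,0)$. Define $\delta\in\Can$ by $\delta(k)=1\leftrightarrow\neg D(u,k+1)$, and distinguish two cases.

\textit{Case (1).} The right-hand side of \eqref{E:D} holds for this $\delta$. Then $\delta$ takes the value $1$, so $\exists k[\neg D(u,k)]$.

\textit{Case (2).} It fails. We prove $\forall k[D(u,k)]$ by induction. If $\forall j\le k[D(u,j)]$ and $\neg D(u,k+1)$, then $k=\mu j[\delta(j)=1]$ and $D(u,k)$, contrary to the case assumption. So $D(u,k)$ holds for all $k$. For an arbitrary $\delta$ in $\Can$, the right-hand side of \eqref{E:D} now just says $\exists k[\delta(k)=1]$. As it is decidable, $\LPO$ follows.
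\end{proof}

\begin{lemma}\label{L:escape}
$\BIM$ proves the following. Let $\sigma$ win $\mathcal W^-$, and let $\kappa$ satisfy $\LPO\rightarrow\exists k[\kappa(k)\neq0]$. Then there is $\eta\in\Can$ such that
\[\Inf(\eta)\wedge\forall n[S_n(\sigma\triangleright\eta)\rightarrow\exists k[\kappa(k)\neq0]].\]
\end{lemma}
\begin{proof}
By Lemma \ref{L:dich}, $\forall u\in\Bin\exists k[\neg D(u,k)\vee\kappa(k)\neq0]$. Using unbounded search and recursion, define $u_0:=\langle\;\rangle$ and
\[k_n:=\mu k[\neg D(u_n,k)\vee\kappa(k)\neq0],\qquad u_{n+1}:=u_n\ast\zeros{k_n}\ast\langle1\rangle.\]
Let $\eta$ extend every $u_n$. Then $\Inf(\eta)$, and $u_n$ contains exactly $n$ ones. If $S_n(\sigma\triangleright\eta)$, then $D(u_n,k_n)$, by \eqref{E:D}, and therefore $\kappa(k_n)\neq0$.
\end{proof}

\begin{theorem}\label{T:ks}\hfill
\begin{enumerate}[\upshape(i)]
\item $\BIM+\KS$ proves: if $\mathcal W$ is determinate, then $A\vee\neg A$, for every formula $A$. The same holds for $\IZF+\KS$.
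\item $\BIM+\KS^-+\neg\LPO$ proves that $\mathcal W^-$ is unavoidable and that no strategy wins $\mathcal W^-$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Using Lemma \ref{L:unav}(i), find $\sigma$ winning $\mathcal W$. Using $\KS$, find $\kappa$ such that $\exists k[\kappa(k)\neq0]\leftrightarrow\LPO$. Find $\eta$ as in Lemma \ref{L:escape}. As $\sigma\triangleright\eta\in\mathcal W$ and $\Inf(\eta)$, there is $n$ with $S_n(\sigma\triangleright\eta)$. Conclude: $\LPO$. By $\KS$, every proposition has the form $\exists k[\alpha(k)\neq0]$, so $\LPO$ decides it.

(ii) Use Lemma \ref{L:unav}(ii). If $\sigma$ wins $\mathcal W^-$, apply Lemma \ref{L:escape} with $\kappa:=\underline0$. We get $\Inf(\eta)$ and $\forall n[\neg S_n(\sigma\triangleright\eta)]$, so $\sigma\triangleright\eta\notin\mathcal W^-$. Contradiction.
\end{proof}

As $\BCP$ refutes $\LPO$, this proves Theorem \ref{T:A}(i) and (ii). In the terminology of \cite{veldman}, item (ii) establishes a \textit{strong negation} of $\Det$. In view of the model of Krol' \cite{krol}, it also follows that $\Det$ cannot be derived from $\BCP$ and bar induction.

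\section{Analytic sets}

A set $\mathcal X\subseteq\Can$ is \textit{analytic} if, for some $\delta$,
\[\mathcal X=\{\gamma\in\Can\mid\exists\beta\forall n[\delta(\overline\gamma n,\overline\beta n)=0]\}.\]
For such sets, a continuous choice can be made one value at a time.

\begin{theorem}\label{T:analytic}
$\BIM+\BCP+\FAN+\DC_\omega$ proves that every analytic subset of $\Can$ is determinate.
\end{theorem}
\begin{proof}
Let $\mathcal X$ be unavoidable, with $\delta$ as above. Define
\[R(\tau,\zeta):=\zeta'\in\Can\wedge\zeta'\in_{II}\tau\wedge\forall n[\delta(\overline{\zeta'}n,\overline{\zeta''}n)=0].\]
Then $\forall\tau\in\Can\exists\zeta[R(\tau,\zeta)]$, and for each $\tau$ the set $\{\zeta\mid R(\tau,\zeta)\}$ is closed. A \textit{$k$-approximation} is a pair $(m,e)$, where $e$ is a finite function from $\Bin_m$ to $\omega^k$ such that
\[\forall\tau\in\Can\exists\zeta[e(\overline\tau m)\sqsubset\zeta\wedge R(\tau,\zeta)].\]
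There is a $0$-approximation, with $m=0$.

Let $(m,e)$ be a $k$-approximation. Let $B$ be the set of all $s\in\Bin$ of length $>m$ such that
\[\exists j\forall\tau\in\Can[s\sqsubset\tau\rightarrow\exists\zeta[e(\overline sm)\ast\langle j\rangle\sqsubset\zeta\wedge R(\tau,\zeta)]].\]
$\BCP$ applies to $\Can$, by way of the retraction $\alpha\mapsto\min(\alpha,\underline1)$, and shows that $B$ is a bar. Also, $B$ is closed under extension in $\Bin$. Using $\FAN$, find $p>m$ with $\Bin_p\subseteq B$. Choosing $j$ for each of the finitely many $s\in\Bin_p$, we get a $(k+1)$-approximation $(p,f)$ with $\forall s\in\Bin_p[e(\overline sm)\sqsubset f(s)]$.

Using $\DC_\omega$, find a sequence of $k$-approximations $(m_k,e_k)$, each refining the previous one in this way. Let $\varphi|\tau$ be the sequence extending every $e_k(\overline\tau m_k)$. Then $\varphi$ is continuous and, by closedness, $\forall\tau\in\Can[R(\tau,\varphi|\tau)]$. Apply Theorem \ref{T:veldman}(ii) to the function $\tau\mapsto(\varphi|\tau)'$.
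\end{proof}

This completes the proof of Theorem \ref{T:A}.

\section{Determinacy and $\LPO$}

In this Section, a formula $P$ is called \textit{decidable} if $P\vee\neg P$ holds for all values of its variables.

\begin{lemma}\label{L:quant}
$\BIM+\Det+\LPO$ proves that decidability is preserved by number quantifiers and by function quantifiers.
\end{lemma}
\begin{proof}
If $P$ is decidable, then so is $\neg P$, and $\forall x[P]\leftrightarrow\neg\exists x[\neg P]$. So it suffices to treat existential quantifiers.

If $P(\beta)$ is decidable, apply Lemma \ref{L:cd} to $\neg P(\beta)$ and $Q:=\exists\beta\in\Can[P(\beta)]$. It follows that $\exists\beta\in\Can[P(\beta)]$ is decidable.

Let $P(n)$ be decidable. By $\LPO$, so is $P^\ast(\beta):=\exists n[n=\mu j[\beta(j)\neq0]\wedge P(n)]$. Note that $\exists n[P(n)]\leftrightarrow\exists\beta\in\Can[P^\ast(\beta)]$.

Let $P(\alpha)$ be decidable. Let $P^\ast(\beta)$ say that $\beta$ is the characteristic function of the graph of some $\alpha$ with $P(\alpha)$. By the previous paragraph, one may decide whether $\forall m\exists!n[\beta(m,n)=1]$. If so, unbounded search yields the unique $\alpha$ with that graph. So $P^\ast$ is decidable, and $\exists\alpha[P(\alpha)]\leftrightarrow\exists\beta\in\Can[P^\ast(\beta)]$.
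\end{proof}

\begin{theorem}\label{T:lem}
For every formula $P$ in the language of $\BIM$, the theory $\BIM+\Det+\LPO$ proves $P\vee\neg P$ and $\exists\beta\in\Can\forall n[\beta(n)=1\leftrightarrow P(n)]$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma \ref{L:quant}, by induction on $P$. For the second, define
\[\mathcal X:=\{\gamma\in\Can\mid\forall n[n=\mu j[\gamma_{II}(j)=1]\rightarrow(\gamma_I(n+1)=1\leftrightarrow P(n))]\}.\]
Let $\tau$ be given. If $\rho_\tau$ has its first $1$ at some $n$ with $P(n)$, put $\xi:=\zeros{(n+1)}\ast\underline1$. If not, put $\xi:=\underline0$. Then $\xi\triangleleft\tau\in\mathcal X$, by \eqref{E:silence}. Find $\sigma$ winning $\mathcal X$ and define $\beta(n):=(\sigma\triangleright(\zeros n\ast\underline1))_I(n+1)$.
\end{proof}

\begin{theorem}\label{T:baire}
Over $\BIM$, and over $\IZF$, $\DetB$ is equivalent to $\Det+\LPO$.
\end{theorem}
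\begin{proof}
(i) Assume $\DetB$. Given $\alpha$, consider the set of all $\gamma$ such that
\[(\gamma(0)=0\wedge\alpha(\gamma(1))=0)\vee(\gamma(0)=1\wedge\exists n[\alpha(n)\neq0]).\]
Given $\tau$, player $I$ opens with $0$ if $\alpha(\tau(\langle0\rangle))=0$, and with $1$ otherwise. So the set is unavoidable. The first move of a winning strategy tells whether $\alpha=\underline0$ or $\exists n[\alpha(n)\neq0]$. Conclude: $\LPO$.

Let $\mathcal X\subseteq\Can$ be unavoidable in $\Can$. Define $\mathcal X^+:=\mathcal X\cup\{\gamma\mid\exists t[\gamma_{II}(t)>1]\}$. Given $\tau\in\omega^\omega$, find $\gamma\in\mathcal X$ following $\min(\tau,\underline1)$. By $\LPO$, either $\gamma$ follows $\tau$, or there is a first position along $\gamma$ at which $\tau$ prescribes a move $>1$. In both cases, some play in $\mathcal X^+$ follows $\tau$. Find $\sigma$ winning $\mathcal X^+$. Then $\sigma\triangleright\eta\in\mathcal X$ for all $\eta\in\Can$, so $\min(\sigma,\underline1)$ wins $\mathcal X$.

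(ii) Assume $\Det+\LPO$, and let $\mathcal X\subseteq\omega^\omega$ be unavoidable. By Theorem \ref{T:lem}, we may reason classically about statements of analysis that do not mention $\mathcal X$.

Read a play $\delta\in\Can$ as follows. The players take turns at being the \textit{speaker}, and $I$ begins. The speaker \textit{names} $n$ by making $n$ moves $0$ and then a move $1$, the other player's moves being ignored meanwhile. Then the other player becomes the speaker. A speaker who never plays $1$ \textit{stalls}. If nobody stalls, the numbers named form a sequence $d(\delta)$. Let $\mathcal X^\ast$ consist of all $\delta$ such that either $II$ stalls, or nobody stalls and $d(\delta)\in\mathcal X$.

Let $\tau^\ast\in\Can$ be given. If $II$ stalls in some play following $\tau^\ast$, this play is in $\mathcal X^\ast$. Suppose not. For $c$ of odd length, let $\tau(c)$ be the number that $\tau^\ast$ names next, after $I$ has named $c(0),c(2),\ldots$ and has played $0$ whenever he was not the speaker. Find $\gamma\in\mathcal X$ following $\tau$. If $I$ names $\gamma(0),\gamma(2),\ldots$ in this manner against $\tau^\ast$, the resulting play $\delta$ satisfies $d(\delta)=\gamma$. So $\mathcal X^\ast$ is unavoidable.

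Find $\sigma^\ast$ winning $\mathcal X^\ast$. Player $I$ never stalls when following $\sigma^\ast$. So we may define $\sigma$ from $\sigma^\ast$ as $\tau$ was defined from $\tau^\ast$. Every $\gamma$ following $\sigma$ is $d(\delta)$ for a play $\delta$ that follows $\sigma^\ast$ and in which nobody stalls. Conclude: $\sigma$ wins $\mathcal X$.
\end{proof}

We take $\ZPD$ to be $\BIM$ with classical logic, full comprehension, and the determinacy of every definable subset of $\omega^\omega$.

\begin{corollary}\label{C:pd}\hfill
\begin{enumerate}[\upshape(i)]
\item Each of $\BIM+\Det+\LPO$, $\BIM+\Det+\KS$ and $\BIM+\DetB$ has the same theorems as $\ZPD$.
\item $\IZF+\DetB$ proves that $\ZPD$ is consistent.
\item $\IZF+\DetB$ proves: if membership in $\mathcal X\subseteq\omega^\omega$ is decidable, then $I$ has a strategy forcing the play into $\mathcal X$ or $II$ has a strategy keeping it out.
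\end{enumerate}
\end{corollary}
\begin{proof}
(i) Use Theorems \ref{T:ks}(i), \ref{T:lem} and \ref{T:baire}. The converse inclusions are immediate.

(ii) In $\IZF$, satisfaction in the structure $(\omega,\omega^\omega)$ is a set. By Lemma \ref{L:quant} and induction on formulas, the structure satisfies the excluded middle. It also satisfies comprehension and the determinacy scheme.

(iii) By Lemma \ref{L:quant}, one may decide whether $II$ has such a strategy. If she has none, then, by the same Lemma, $\mathcal X$ is unavoidable.
\end{proof}

\section{Sheaf models in which every set is determinate}

\subsection{Two classes of sets}
We identify finite and countable powers of $\omega^\omega$ with $\omega^\omega$. The \textit{$\sigma$-projective} sets form the least class of subsets of $\omega^\omega$ that contains $\emptyset$ and the sets $\{\alpha\mid\alpha(m)=n\}$, and is closed under countable unions, countable intersections, continuous preimages, and existential and universal quantification over $\omega^\omega$. This definition makes sense in $\IZF$. In $\ZFC$ it gives the usual class, the least one containing the open sets and closed under complements, countable unions and projections \cite{ams}.

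We treat two cases simultaneously.
\begin{itemize}
\item[(K)] We work in $\ZFC$. $\Gamma$ is the class of the compact subsets of $\omega^\omega$, and $\mathcal F:=\Can$.
\item[(P)] We work in $\IZF+\DC+\sPD$. $\Gamma$ is the class of the $\sigma$-projective sets, and $\mathcal F:=\omega^\omega$.
\end{itemize}
Arguments that concern both cases use only intuitionistic logic and $\DC$.

A \textit{$\Gamma$-map} on $U\in\Gamma$ is a function from $U$ to $\omega^\omega$, or to $\omega$, whose graph is in $\Gamma$. In case (K), these are the continuous functions.

\begin{lemma}\label{L:gamma}\hfill
\begin{enumerate}[\upshape(i)]
\item $\Gamma$ contains $\mathcal F$ and all singletons. It is closed under finite products, and under images, fibre products and limits of inverse sequences taken along $\Gamma$-maps. The $\Gamma$-maps include the restrictions of continuous functions and are closed under composition and countable tupling.
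\item Let $U\in\Gamma$, and let $A\subseteq U\times\mathcal F$ be in $\Gamma$. Then every section $A_u$ is determinate, and $\{(u,\sigma)\in U\times\mathcal F\mid\sigma\text{ wins }A_u\}\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In case (K) these are standard facts about compact sets. In case (P), note that the diagonal is in $\Gamma$. Each set or graph in question is defined from the given ones and the diagonal by conjunctions, by quantifiers over $\omega$, and by existential quantifiers over $\omega^\omega$.

(ii) The sections are determinate by the Gale--Stewart theorem for closed games in case (K), and by $\sPD$ in case (P). Moreover, $\sigma$ wins $A_u$ if and only if $\forall\eta\in\mathcal F[(u,\sigma\triangleright\eta)\in A]$. This condition is closed in case (K) and $\sigma$-projective in case (P).
\end{proof}

\subsection{The sheaves}\label{SS:sheaves}
Consider the category whose objects are the members of $\Gamma$ and whose arrows are the $\Gamma$-maps between them. A \textit{cover} of $U$ is a jointly surjective family of arrows into $U$. It must be finite in case (K), and indexed by a decidable subset of $\omega$ in case (P). The empty family covers $\emptyset$. Covers are stable under pullback and, by countable choice, under composition.

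We use the forcing relation $U\Vdash\varphi$ of the topos of sheaves on this site, see \cite[Chapter VI]{mm}. A singleton is a terminal object and does not force $\bot$. We suppress restriction maps from the notation, and record three facts.

\smallskip
(S1) \textit{Let $E$ be a sheaf. Then $U\Vdash\exists x\in E[\varphi(x)]$ if and only if there are a surjective arrow $V\rightarrow U$ and $x\in E(V)$ with $V\Vdash\varphi(x)$.}

Indeed, given a cover on which witnesses exist, choose one on each member. The disjoint sum $V$ of the members is in $\Gamma$ and is covered by its summands. Distinct summands have empty intersection, so the witnesses glue to an element of $E(V)$.

\smallskip
(S2) \textit{The natural numbers object is the sheaf of $\Gamma$-maps to $\omega$. For each sheaf $E$, $E^\omega(U)=E(U)^\omega$. So $\mathcal F$ is interpreted by the sheaf of $\Gamma$-maps to $\mathcal F$.}

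The $\Gamma$-maps to $\omega$ form a sheaf, because the graph of a glued map is the union of the images of the graphs of the pieces. Each such map is constant on the members of a cover, namely its fibres. Distinct constants agree only on $\emptyset$. So this is the sheaf associated to the constant presheaf $\omega$, that is, the sum of $\omega$ copies of the terminal sheaf. The other claims follow from this and countable tupling.

\smallskip
(S3) \textit{Let $t$ be a primitive recursive term with number and function parameters over $U$. Then $U\Vdash\forall n[t=0]$ if and only if $\forall n[t=0]$ is true at every point of $U$. This applies to the formulas $\gamma\in_I\sigma$ and $\gamma\in_{II}\tau$.}

This is because such terms are computed pointwise, and $\forall n$ need only be checked on constants.

\smallskip
Sheaves on a small site give an interpretation of $\IZF$. This is due to Fourman \cite{fourman} for a classical metatheory. It can be carried out in $\IZF$ itself, see van den Berg and Moerdijk \cite{bm}. In this interpretation, the elements of a set form a sheaf, its subsets correspond to subsheaves, and $\omega$ is the natural numbers object. So it suffices to verify our axioms in the forcing semantics.

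\begin{lemma}\label{L:dc}
In both cases, $\DC$ is forced.
\end{lemma}
\begin{proof}
Let $E$ be a sheaf. Let $A$ and $R$ be subsheaves of $E$ and $E\times E$ over $U_0$, and let $x_0\in E(U_0)$. Assume
\[U_0\Vdash x_0\in A\wedge\forall x\in A\exists y\in A[R(x,y)].\]
Using (S1) and $\DC$, find surjective arrows $U_{n+1}\rightarrow U_n$ and $x_{n+1}\in E(U_{n+1})$ such that $U_{n+1}\Vdash x_{n+1}\in A\wedge R(x_n,x_{n+1})$. The inverse limit $V$ of the $U_n$ is in $\Gamma$. By $\DC$, $V\rightarrow U_0$ is surjective. By (S2), the restrictions of the $x_n$ to $V$ form an element of $E^\omega(V)$, and $V$ forces that it is a sequence as required. Apply (S1).
\end{proof}

\begin{theorem}\label{T:transfer}
In both cases, it is forced that every subset of $\mathcal F$ is determinate.
\end{theorem}
\begin{proof}
Let $\mathcal X$ be an arbitrary subsheaf of $\mathcal F$ over $U$, and assume that $U$ forces that $\mathcal X$ is unavoidable. Apply this assumption at $U\times\mathcal F$, to the strategy given by the second projection. By (S1), we find a surjective arrow $(q,\tau):Y\rightarrow U\times\mathcal F$ and a $\Gamma$-map $\gamma:Y\rightarrow\mathcal F$ such that
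\[Y\Vdash\gamma\in_{II}\tau\wedge\gamma\in\mathcal X.\]
Define $A:=\{(q(y),\gamma(y))\mid y\in Y\}$, and note that $A\in\Gamma$. By (S3), $\gamma(y)\in_{II}\tau(y)$ for every $y\in Y$. As $(q,\tau)$ is surjective, every section $A_u$ is unavoidable. By Lemma \ref{L:gamma}(ii), the set
\[V:=\{(u,s)\in U\times\mathcal F\mid s\text{ wins }A_u\}\]
is in $\Gamma$, and its projection $p:V\rightarrow U$ is surjective. Let $\sigma:V\rightarrow\mathcal F$ be the other projection. By (S1), it suffices to show that $V$ forces that $\sigma$ wins $\mathcal X$.

Let an arrow $h:W\rightarrow V$ and a $\Gamma$-map $\delta:W\rightarrow\mathcal F$ be given such that $W\Vdash\delta\in_I\sigma$. By (S3), $\delta(w)$ follows $\sigma(h(w))$ for every $w\in W$. So $(p(h(w)),\delta(w))\in A$. Therefore
\[Z:=\{(w,y)\in W\times Y\mid p(h(w))=q(y)\wedge\delta(w)=\gamma(y)\}\]
projects onto $W$, and $Z\in\Gamma$. The two induced arrows from $Z$ to $U$ coincide, and so do the restrictions of $\delta$ and $\gamma$ to $Z$. As $Y\Vdash\gamma\in\mathcal X$, we get $Z\Vdash\delta\in\mathcal X$. As $Z\rightarrow W$ is a cover, $W\Vdash\delta\in\mathcal X$.
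\end{proof}

\begin{lemma}\label{L:llpo}
In case \textup{(K)}, $\LLPO$ and $\MP$ are forced.
\end{lemma}
\begin{proof}
Let $U$ be compact and $\alpha:U\rightarrow\omega^\omega$ continuous. For $i<2$, let $U_i$ be the set of all $u\in U$ such that $\forall p[2p+i\neq\mu n[\alpha(u)(n)\neq0]]$. These two compact sets cover $U$. By (S3), each forces the corresponding half of $\LLPO$.

Now assume $U\Vdash\neg\neg\exists n[\alpha(n)\neq0]$. If $\alpha(u)=\underline0$, then $\{u\}$ would force $\bot$, by (S3). So $u\mapsto\mu n[\alpha(u)(n)\neq0]$ is total and continuous on $U$, and it witnesses $U\Vdash\exists n[\alpha(n)\neq0]$.
\end{proof}

\subsection{A converse}
The hypothesis $\sPD$ cannot be weakened for models of this kind, even with a classical metatheory. Call a Grothendieck topos \textit{local} if every family that covers the terminal object has a member with a global section.

\begin{theorem}\label{T:local}
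$\ZFC$ proves: $\sPD$ holds if and only if some local Grothendieck topos satisfies $\DetB$.
\end{theorem}
\begin{proof}
The topos of case (P) is local, as every cover of a singleton has an inhabited member. So one direction is Theorem \ref{T:transfer}.

Conversely, let a local topos satisfy $\DetB$. In it, a true disjunction has a true disjunct, and a true existential statement has a global witness. The global sections of the internal $\omega$ and $\omega^\omega$ are the actual numbers and sequences. The proofs of Section 6 are valid internally.

Call a subset of a finite power of $\omega^\omega$ \textit{represented} if it is the set of global sections of an internally decidable subobject. Open sets are represented, by the internal $\LPO$. Represented sets are closed under complements. By Lemma \ref{L:quant} and the existence of global witnesses, they are also closed under countable unions and projections. So every $\sigma$-projective set is represented.

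Apply Corollary \ref{C:pd}(iii) internally to a subobject representing $\mathcal X$. One of the players has a global winning strategy. This is an actual strategy, and it wins every actual play of the game for $\mathcal X$.
\end{proof}

\section{The three strengths}

\subsection{Results from classical set theory}
We use the following facts.
\begin{enumerate}[\upshape(a)]
\item $\IZF$ and $\ZFC$ are equiconsistent, by Friedman \cite{friedman} and G\"odel.
\item Let $\lambda$ be a limit of Woodin cardinals. The sets that are $\kappa$-universally Baire for every $\kappa<\lambda$ are determined. They include the open sets and are closed under complements, countable unions and projections. This is due to Martin, Steel and Woodin, see \cite{steel}.
\item $\ZF+\DC+\AD$ is equiconsistent with $\ZFC$ plus the existence of infinitely many Woodin cardinals. This is Woodin's theorem, see \cite{kw}, together with \cite{kechris}.
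\item If $\ZPD$ is consistent, then so is $\ZFC$, even with any given finite number of Woodin cardinals, see \cite{kw}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:B}]
(i) By Lemmas \ref{L:dc} and \ref{L:llpo} and Theorem \ref{T:transfer}, case (K) interprets $\mathsf T+\MP+\LLPO$ in $\ZFC$. Use (a).

(ii) The first claim is Theorem \ref{T:baire}. The statement $\sPD$ is a special case of $\DetB$. Conversely, by Lemma \ref{L:dc} and Theorem \ref{T:transfer}, case (P) interprets $\IZF+\DC+\DetB$ in $\IZF+\DC+\sPD$. So the two theories are equiconsistent. The consistency of $\ZPD$ is Corollary \ref{C:pd}(ii).

Finally, work in $\ZFC$ with infinitely many Woodin cardinals. By (b), $\sPD$ holds. It then holds in $V_\delta$, where $\delta$ is the least Woodin cardinal, and $V_\delta\models\ZFC$. So $\IZF+\DC+\sPD$ is consistent, and hence so is $\mathsf T+\LPO$.

(iii) By Theorem \ref{T:ks}(i), $\mathsf T+\KS$ proves the excluded middle, so it contains $\ZF$. By Theorem \ref{T:baire} it proves $\DetB$, which classically is $\AD$. Conversely, classical logic proves $\KS$, and $\AD$ implies $\Det$.
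\end{proof}

By (d), the second theory proves the consistency of the first. By (c), the third is equiconsistent with a theory that proves the consistency of the second. So, if the third is consistent, the three strengths are distinct, by G\"odel's second incompleteness theorem.

Corollary \ref{C:pd}(i) shows that the last two cases coincide in the language of $\BIM$. They come apart only when one can quantify over arbitrary sets.

\subsection{What remains open}
Theorem \ref{T:B}(ii) matches $\DetB$ exactly with an intuitionistic theory. In classical terms we have only bounded it, from below by $\ZPD$ and from above by $\ZFC+\sPD$. We do not know whether the upper bound is attained.

We also do not know whether the hypotheses of Theorem \ref{T:analytic}, together with $\KS$, decide the determinacy of the \textit{co-analytic} sets, those of the form $\{\gamma\in\Can\mid\forall\beta\exists n[\delta(\overline\gamma n,\overline\beta n)\neq0]\}$.

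\section{Notation and conventions}

We follow \cite{veldman}. Finite sequences of natural numbers are identified with their codes, and $\ast$ is concatenation. The set $\omega^k$ consists of the sequences of length $k$. $\Bin$ is the set of finite binary sequences, and $\Bin_m:=\Bin\cap\omega^m$. Cantor space $\Can$ is the set of infinite binary sequences.

We write $\overline\alpha n:=\langle\alpha(0),\ldots,\alpha(n-1)\rangle$, and $s\sqsubset\alpha$ if $s$ is an initial part of $\alpha$. The constant sequence with value $p$ is $\underline p$, so $\zeros n$ consists of $n$ zeros. The minimum of two sequences is taken termwise. The sequences $\zeta',\zeta''$ arise from $\zeta$ by applying, termwise, the two inverses of a bijective pairing function. The value of a continuous function $\varphi$ at $\alpha$ is $\varphi|\alpha$.

The formula $k=\mu n[P(n)]$ abbreviates $P(k)\wedge\forall n<k[\neg P(n)]$. It does not presuppose that $P$ has an instance.

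Finally, $\gamma\in_I\sigma$ means $\forall t[\gamma(2t)=\sigma(\overline\gamma(2t))]$, and $\gamma\in_{II}\tau$ means $\forall t[\gamma(2t+1)=\tau(\overline\gamma(2t+1))]$.

\end{document}
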